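# A short proof of asymptotic stability in energy space for ground states of the 2D NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuccagna and Tarulli proved that, under a Fermi Golden Rule, ground states of a two dimensional nonlinear Schrödinger equation with one internal mode are asymptotically stable among even solutions in $H^1$. We give a short proof of their theorem. The internal mode is controlled by a lower bound for the radiation it emits, which we compare with the upper bound given by orbital stability. All the linear estimates follow from one resolvent bound. Wave operators and normal forms for the discrete variables are not needed.

## §1 Introduction

This note concerns the long time behaviour of solutions of

$$iu_t+\Delta u+\beta(|u|^2)u=0,\qquad (t,x)\in\mathbb R\times\mathbb R^2,\qquad u(0)=u_0. \tag{1.1}$$

The hypotheses are those of Cuccagna and Tarulli [CT].

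- **(H1)** $\beta\in C^\infty(\mathbb R,\mathbb R)$ vanishes at $0$.
- **(H2)** For some $p_0>1$, $\ |\frac{d^k}{dv^k}\beta(v^2)|\lesssim|v|^{p_0-k-1}$ when $|v|\ge1$ and $k=0,1$.
- **(H3)** For $\omega$ in an open interval $\mathcal O\subset(0,\infty)$ there are ground states $\phi_\omega$, that is, positive radial $H^1$ solutions of $\Delta\phi-\omega\phi+\beta(\phi^2)\phi=0$, with $C^1$ dependence on $\omega$.
- **(H4)** $\frac d{d\omega}\|\phi_\omega\|_{L^2}^2>0$.
- **(H5)** On radial functions, $L_+=-\Delta+\omega-\beta(\phi_\omega^2)-2\beta'(\phi_\omega^2)\phi_\omega^2$ has exactly one negative eigenvalue and no kernel.
- **(H6)** $u_0$ is even.

With $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$, the linearization at $\phi_\omega$ is

$$H_\omega=\sigma_3(-\Delta+\omega)+V_\omega,\qquad V_\omega=-\sigma_3\big[\beta(\phi_\omega^2)+\beta'(\phi_\omega^2)\phi_\omega^2(1+\sigma_1)\big]. \tag{1.2}$$

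- **(H7)** $H_\omega$ has a simple eigenvalue $\lambda(\omega)>0$, and $N\lambda(\omega)<\omega<(N+1)\lambda(\omega)$ for an integer $N\ge1$.
- **(H8)** The Fermi Golden Rule holds, in the form of Hypothesis 4.3 below.
- **(H9)** The only eigenvalues of $H_\omega$ are $0$ and $\pm\lambda(\omega)$. Moreover $\pm\omega$ are not resonances: the equations $H_\omega g=\pm\omega g$ have no nonzero solution in $W^{2,\infty}$.

**Theorem 1.1** ([CT]). *Assume* (H1)–(H9) *and fix $\omega_0\in\mathcal O$. There are $\epsilon_0,C>0$ with the following property. If $0<\epsilon<\epsilon_0$ and $\|u_0-e^{i\gamma_0}\phi_{\omega_0}\|_{H^1}<\epsilon$ for some $\gamma_0\in\mathbb R$, then there are $\omega_+\in\mathcal O$, $\theta\in C^1(\mathbb R,\mathbb R)$ and $h_\infty\in H^1$ such that $|\omega_+-\omega_0|+\|h_\infty\|_{H^1}\le C\epsilon$ and*

$$\lim_{t\to+\infty}\|u(t)-e^{i\theta(t)}\phi_{\omega_+}-e^{it\Delta}h_\infty\|_{H^1}=0.$$

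The kernel condition in (H5) is not printed in the list of hypotheses of [CT], but it is used there. It is needed for the two dimensional generalized kernel in [CT, §2], on which the coordinates and the Fermi Golden Rule of that paper are built. We use no other genericity assumption. In §4.1 we check that our (H8) follows from the corresponding hypothesis of [CT].

Theorems of this kind go back to Soffer and Weinstein [SW] and to Buslaev and Perelman [BP], and the nonlinear Fermi Golden Rule goes back to Sigal [Si]. General $N$ was treated by Gang and Sigal [GS], and in the energy space by Cuccagna and Mizumachi [CMi], who also deduced the sign of the damping coefficient from orbital stability.

The proof in [CT] adapts to $H_\omega$ the $L^p$ theory of wave operators of Yajima [Ya] and the smoothing estimates of Mizumachi [Mi]. It then derives a damped equation for the internal mode. That step takes normal forms, the subtraction of an outgoing wave, and a local decay estimate for this wave, proved with distorted plane waves. Later, Erdoğan and Green [EG] obtained dispersive estimates for such matrix operators from threshold expansions. In dimension three, Cuccagna and Maeda [CMa] replaced the normal forms by a refined profile, with the linear theory taken as an input. We use a rudimentary version of their profile.

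Our argument derives no damping law. Let $z$ be the amplitude of the internal mode. The radiation is forced by $z^{N+1}$, which oscillates at a frequency in the continuous spectrum. Hence the radiation emitted up to time $T$ is at least of size $\|z^{N+1}\|_{L^2(0,T)}$. By orbital stability it is at most of size $\epsilon$.

To state the lower bound we fix some notation. Solutions are even, and $H_\omega$ acts on even functions. We write $\|g\|_{L^{2,s}}=\|\langle x\rangle^sg\|_{L^2}$, $\|g\|_{H^{k,s}}=\|\langle x\rangle^sg\|_{H^k}$ and $Y_\pm=H^{1,\pm2}$. The symbols $\phi,H,V,\lambda$ without $\omega$ refer to $\omega_0$, and $H_0=H-V$. We set $R(\zeta)=(H-\zeta)^{-1}$ and

$$D(\tau)=R(\tau+i0)-R(\tau-i0).$$

The projection $P_c$ removes the discrete spectrum of $H$ (see §2). Implicit constants do not depend on $\epsilon$, $T$ or $u_0$.

**Proposition 1.2.** *Let $\mu_0,\dots,\mu_n$ be distinct real numbers with $\mu_0>\omega_0$. Let $G_0,\dots,G_n\in Y_+$ satisfy $D(\mu_0)P_cG_0\ne0$. Then for all $T>0$ and $a_0,\dots,a_n\in C^1([0,T])$,*

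$$\|a_0\|_{L^2(0,T)}\lesssim\Big\|\sum_j\int_0^Ta_j(t)e^{-i(T-t)H}P_cG_j\,dt\Big\|_{H^1}+\sum_j\Big(\|a_j\|_{L^\infty(0,T)}+\|i\dot a_j-\mu_ja_j\|_{L^2(0,T)}\Big).$$

The principle that bounded energy controls the part of the time spectrum lying in the continuous spectrum is used by Komech and Komech [KK] to prove global attraction. In dimension one, Kowalczyk and Martel [KM] and Martel [Ma] estimate internal modes with a functional built from a bounded generalized eigenfunction, coupled with virial estimates. We have not seen Proposition 1.2 used for the present purpose.

The linear part of the paper combines known ideas, which are credited where they occur. No result of [CT], [CMa] or [EG] is used. Apart from textbook analysis, we quote only Theorem 2.1 below, the free Strichartz estimates and the Christ–Kiselev lemma.

## §2 Linearization and modulation

Put $\Phi_\omega={}^t(\phi_\omega,\phi_\omega)$ and $\Phi=\Phi_{\omega_0}$. The following facts are classical.

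**Theorem 2.1.** *Assume* (H1)–(H6).

(a) [Ca, §4.4] *For $u_0\in H^1$, equation* (1.1) *has a unique maximal solution. It is even, conserves mass and energy, and lies in $C_tH^1\cap C^1_tH^{-1}\cap L^3_{t,\mathrm{loc}}W^{1,6}$.*

(b) [We2, GSS] *If $\epsilon$ is small and $\|u_0-e^{i\gamma_0}\phi\|_{H^1}<\epsilon$, then $u$ is global and $\inf_\gamma\|u(t)-e^{i\gamma}\phi\|_{H^1}\lesssim\epsilon$ for all $t\in\mathbb R$.*

(c) [We1] *The generalized kernel of $H_\omega$ on even functions is spanned by $\sigma_3\Phi_\omega$ and $\partial_\omega\Phi_\omega$.*

The essential spectrum of $H_\omega$ is $\sigma_e=\{\tau\in\mathbb R:|\tau|\ge\omega\}$. By analytic Fredholm theory and (H9), the rest of the spectrum is $\{0,\pm\lambda(\omega)\}$. Let $P_d(\omega)$ be the Riesz projection for these three points and let $P_c(\omega)=1-P_d(\omega)$. We omit the argument when $\omega=\omega_0$. If $\xi(\omega)$ is an eigenvector for $\lambda(\omega)$ with real entries, then

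$$\operatorname{Ran}P_d(\omega)=\operatorname{span}\{\sigma_3\Phi_\omega,\ \partial_\omega\Phi_\omega,\ \xi(\omega),\ \sigma_1\xi(\omega)\}.$$

The ground states decay exponentially, with all their derivatives. For $\zeta\notin\sigma_e$ and $k,s\ge0$, the operator $H_\omega-\zeta:H^{k+2,s}\to H^{k,s}$ is a compact perturbation of an isomorphism, and its kernel consists of Schwartz functions. The same holds for $L_+$. So the implicit function theorem and the Riesz formula show that $\lambda(\omega)$ is smooth, and that $\phi_\omega$, $\xi(\omega)$ and the integral kernel of $P_d(\omega)$ are smooth in $\omega$ with values in the Schwartz class $\mathcal S$.

Call a vector *physical* if it has the form $U={}^t(u,\bar u)$. Equivalently, $U$ is fixed by $\mathcal CU=\sigma_1\overline U$. Since $\mathcal CH_\omega=-H_\omega\mathcal C$, the projections above preserve physical vectors. With $\mathcal N(U)=\beta(|u|^2)U$, equation (1.1) becomes $U_t=\mathcal X(U):=i\sigma_3(\Delta U+\mathcal N(U))$, and

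$$\mathcal X(\Phi_\omega)=i\omega\sigma_3\Phi_\omega,\qquad \mathcal X'(\Phi_\omega)=i\omega\sigma_3-iH_\omega. \tag{2.1}$$

A *profile* is a smooth map $\Psi$ from a neighbourhood of $(\omega_0,0)\in\mathbb R\times\mathbb C$ to physical vectors in $\mathcal S$, such that

$$\Psi(\omega,z)=\Phi_\omega+z\xi(\omega)+\bar z\sigma_1\xi(\omega)+O(|z|^2).$$

Remainders of this kind are taken in $\mathcal S$, uniformly in $\omega$. For $(a,b,c)\in\mathbb R\times\mathbb R\times\mathbb C$ set

$$\mathcal T(a,b,c)=ia\sigma_3\Psi+b\,\partial_\omega\Psi+c\,\partial_z\Psi+\bar c\,\partial_{\bar z}\Psi.$$

At $z=0$, and hence for small $z$, the real linear map $P_d(\omega)\mathcal T$ is an isomorphism onto the physical vectors in $\operatorname{Ran}P_d(\omega)$. We can therefore define a smooth *velocity* $v(\omega,z)$ and a smooth *residual* $\mathcal G(\omega,z)$ by

$$\mathcal G=i\big(\mathcal X(\Psi)-\mathcal Tv\big),\qquad P_d(\omega)\mathcal G=0. \tag{2.2}$$

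By (2.1),

$$v=(\omega,0,-i\lambda(\omega)z)+O(|z|^2),\qquad \mathcal G=O(|z|^2). \tag{2.3}$$

**Lemma 2.2.** *Fix a profile, and let $u$ be as in Theorem 2.1(b) with $\epsilon$ small. There are $\theta,\omega,z\in C^1(\mathbb R)$ such that for all $t$*

$$U=e^{i\theta\sigma_3}\big(\Psi(\omega,z)+f\big),\qquad P_df=0,\qquad |\omega-\omega_0|+|z|+\|f\|_{H^1}\lesssim\epsilon. \tag{2.4}$$

*Proof.* At $U=\Phi$ and $(\theta,\omega,z)=(0,\omega_0,0)$, the map $(\theta,\omega,z)\mapsto P_d(e^{-i\theta\sigma_3}U-\Psi(\omega,z))$ vanishes and has the invertible derivative $-P_d\mathcal T$. It depends smoothly on $U\in H^{-1}$. The implicit function theorem, gauge invariance and Theorem 2.1 give (2.4), with $\theta$ defined modulo $2\pi$. We take a continuous lift of $\theta$. ∎

Note that the projection in (2.4) does not depend on time. Substituting the ansatz into the equation gives

$$\mathcal T(\dot\theta,\dot\omega,\dot z)+f_t+i\dot\theta\sigma_3f=\mathcal X(\Psi+f). \tag{2.5}$$

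Define

$$\ell=\dot\theta-\omega_0,\qquad w=(\dot\theta,\dot\omega,\dot z)-v,\qquad E=\mathcal N(\Psi+f)-\mathcal N(\Psi)-\mathcal N'(\Phi)f.$$

Then (2.5) reads

$$if_t=(H+\ell\sigma_3)f+\mathcal G-i\mathcal Tw-\sigma_3E. \tag{2.6}$$

## §3 Spacetime estimates for $H$

On the time interval $[0,T]$ we use the spaces

$$X_T=L^\infty_tH^1\cap L^3_tW^{1,6}\cap L^2_tY_-,\qquad Z_T=L^2_tY_++L^1_tH^1.$$

By interpolation, $X_T\subset L^4_tW^{1,4}$. The Fourier transform in time is $\hat a(\tau)=\int e^{i\tau t}a(t)\,dt$, where functions on $[0,T]$ are extended by zero. Linear evolution equations are understood in Duhamel form. The next three lemmas are proved in §5 and §6.

**Lemma 3.1.** *We have $\sup_{\operatorname{Im}\zeta\ne0}\|R(\zeta)P_c\|_{Y_+\to Y_-}<\infty$. For real $\tau\notin\{0,\pm\lambda,\pm\omega_0\}$, the limits $R(\tau\pm i0)$ exist in $B(Y_+,Y_-)$ and are continuous in $\tau$.*

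**Lemma 3.2.**

(a) *If $if_t=Hf+P_cF$ and $P_df(0)=0$, then $\|f\|_{X_T}\lesssim\|f(0)\|_{H^1}+\|F\|_{Z_T}$.*

(b) *Let $F\in L^2([0,T],Y_+)$, and set $\psi(t)=\int_0^Te^{-i(t-s)H}P_cF(s)\,ds$ for $t\in\mathbb R$. Then*

$$\|\psi\|_{L^2(\mathbb R,Y_-)}\lesssim\|\psi(T)\|_{H^1},\qquad \hat\psi(\tau)=-iD(\tau)P_c\hat F(\tau)\quad\text{for a.e. }\tau.$$

(c) *For any interval $I$, $\ \|\int_Ie^{-is\Delta}F(s)\,ds\|_{H^1}\lesssim\|F\|_{L^2(I,Y_+)+L^1(I,H^1)}$.*

The third lemma serves to remove the term $\ell\sigma_3f$ from (2.6). This device is due to Buslaev and Perelman [BP]; see also [BS] and [NPT].

**Lemma 3.3.** *There are operators $\Pi_\pm$, bounded on $H^1$ and on $Y_+$ and commuting with $P_c$ and $e^{-itH}$, such that*

$$\Pi_++\Pi_-=1,\qquad \Pi_\pm(\sigma_3\mp1)\in B(Y_-,Y_+).$$

## §4 Proof of Theorem 1.1

We prove a more precise statement.

**Theorem 4.1.** *Under the hypotheses of Theorem 1.1, take the profile of Lemma 4.2 in* (2.4). *Then*

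$$\|z^{N+1}\|_{L^2(0,\infty)}+\|f\|_{X_\infty}\lesssim\epsilon. \tag{4.1}$$

*As $t\to+\infty$, $z(t)$ tends to $0$ and $\omega(t)$ has a limit $\omega_+$. If $h$ is the first component of $e^{i\theta\sigma_3}f$, then $e^{-it\Delta}h(t)$ has a limit $h_\infty$ in $H^1$.*

Theorem 1.1 follows at once. The bounds on $\omega_+-\omega_0$ and $h_\infty$ come from (2.4).

### §4.1 Expansion in the internal mode

**Lemma 4.2.** *There is a profile whose residual is*

$$\mathcal G=\sum_{m+n=N+1}z^m\bar z^nG_{mn}(\omega)+O(|z|^{N+2}),\qquad P_d(\omega)G_{mn}(\omega)=0.$$

*Proof.* Start from $\Psi_1=\Phi_\omega+z\xi+\bar z\sigma_1\xi$, whose residual is $O(|z|^2)$. Let $2\le k\le N$, and suppose that $\Psi_{k-1}$ has residual $\sum_{m+n=k}z^m\bar z^nG^{(k-1)}_{mn}+O(|z|^{k+1})$. By (2.2) the coefficients lie in $\operatorname{Ran}P_c(\omega)$ and satisfy $\mathcal CG^{(k-1)}_{mn}=-G^{(k-1)}_{nm}$.

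For $m+n=k$, the number $\mu=(m-n)\lambda(\omega)$ lies in $(-\omega,\omega)$. So $H_\omega-\mu$ is invertible on $\operatorname{Ran}P_c(\omega)$. Its inverse there agrees with $(H_\omega-\mu+iP_d(\omega))^{-1}$, which acts on $\mathcal S$ and is smooth in $\omega$. Set

$$\Psi_k=\Psi_{k-1}+\sum_{m+n=k}z^m\bar z^n\psi_{mn},\qquad \psi_{mn}=-\big(H_\omega-(m-n)\lambda(\omega)\big)^{-1}G^{(k-1)}_{mn}. \tag{4.2}$$

Then $\mathcal C\psi_{mn}=\psi_{nm}$, so $\Psi_k$ is a profile.

Keep for the moment the velocity $v$ of $\Psi_{k-1}$. By (2.1) and (2.3), passing from $\Psi_{k-1}$ to $\Psi_k$ changes $i(\mathcal X(\Psi)-\mathcal Tv)$ by

$$\sum_{m+n=k}z^m\bar z^n\big(H_\omega-(m-n)\lambda(\omega)\big)\psi_{mn}+O(|z|^{k+1}).$$

This cancels the terms of degree $k$. Restoring the condition $P_d(\omega)\mathcal G=0$ then changes $v$ by $O(|z|^{k+1})$. Hence $\Psi_k$ has residual $O(|z|^{k+1})$. Take $\Psi=\Psi_N$. ∎

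From now on $G_{mn}=G_{mn}(\omega_0)$ and $\Lambda=(N+1)\lambda$, so that $\Lambda>\omega_0$.

**Hypothesis 4.3.** $D(\Lambda)G_{N+1,0}\neq0$.

Let us check that this follows from Hypothesis 4.2 of [CT]. In [CT, §4.1] the solution is written as a profile plus a remainder $f_k$ with $P_d(\omega)f_k=0$. After the modulation equations are substituted, the terms in the equation for $i\partial_tf_k$ that do not contain $f_k$ have Taylor coefficients denoted $R^{(k)}_{m,n}$. The profile is updated by formula (4.2), with $R^{(k-1)}_{m,n}$ in place of $G^{(k-1)}_{mn}$.

Identity (2.5) holds for that ansatz as well, and $P_d(\omega)\partial_tf_k=-\dot\omega\,(\partial_\omega P_d(\omega))f_k$ vanishes with $f_k$. So at $f_k=0$ the equations reduce to $(\dot\theta,\dot\omega,\dot z)=v$ and $i\partial_tf_k=\mathcal G$. By induction the two recursions coincide, and $G_{N+1,0}=P_cR^{(N)}_{N+1,0}(\omega_0)$.

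The hypothesis in [CT] requires in particular that

$$\Gamma(\omega_0,\omega_0)=\pi\big\langle A\,\delta(H-\Lambda)P_cR^{(N)}_{N+1,0}(\omega_0),\sigma_3\xi\big\rangle\ne0.$$

Here $\delta(H-\Lambda)=D(\Lambda)/2\pi i$, and $A$ is a matrix produced by further normal forms. Whatever $A$ is, this implies Hypothesis 4.3.

### §4.2 Nonlinear estimates

Put $q(t)=|z(t)|^{N+1}+\|f(t)\|_{Y_-}$. By (2.4), $q\lesssim\epsilon$.

**Lemma 4.4.** *We have $|\ell|\lesssim\epsilon$, $\ |i\dot z-\lambda z|\lesssim\epsilon(|z|+q)$, and*

$$if_t=(H+\ell\sigma_3)f+\sum_{m+n=N+1}z^m\bar z^nG_{mn}+F, \tag{4.3}$$

*where $F=F_1+F_2$ with*

$$\|F_1\|_{Y_+}\lesssim\epsilon q+\|f\|^2_{W^{1,4}},\qquad \|F_2\|_{H^1}\lesssim\|f\|_{W^{1,6}}^3.$$

*Proof.* Let $p=\max(p_0,4)$ and $\rho=|f|+|\nabla f|$. We regard $\mathcal N$ as a smooth map of $\mathbb C\simeq\mathbb R^2$. Write $\mathcal N=\mathcal N_1+\mathcal N_2$, where $\mathcal N_1\in C_0^\infty$ equals $\mathcal N$ on the disc of radius $\|\phi\|_{L^\infty}+2$. Then $E=E_1+E_2$, where $E_2=\mathcal N_1(f)+\mathcal N_2(\Psi+f)$ and

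$$E_1=\int_0^1\!\!\int_0^1\big[\mathcal N_1''(s\Psi+s'f)(\Psi,f)-\mathcal N_1''(s\Phi)(\Phi,f)\big]\,ds\,ds'.$$

All derivatives of $\mathcal N_1$ are bounded, and $\Psi-\Phi=O(\epsilon)$ in $\mathcal S$. Also, $\mathcal N_1$ vanishes to third order at $0$, and $\mathcal N_2(\Psi+f)=0$ where $|f|\le1$. With (H2) we obtain

$$|E_1|+|\nabla E_1|\lesssim\langle x\rangle^{-4}(\epsilon+|f|)\rho,\qquad |E_2|+|\nabla E_2|\lesssim(|f|^2+|f|^{p-1})\rho.$$

We now use Hölder's inequality, the embeddings $W^{1,6}\subset L^\infty$ and $H^1\subset L^r$ for $2\le r<\infty$, and $\|f\|_{H^1}\lesssim\epsilon$. They give

$$\begin{aligned}
\|E_1\|_{Y_+}&\lesssim\epsilon\|f\|_{Y_-}+\|f\|_{W^{1,4}}^2,\\
\|E_2\|_{H^1}&\lesssim\big(\|f\|_{L^6}^2+\|f\|_{L^\infty}^2\|f\|_{L^{3(p-3)}}^{p-3}\big)\|\rho\|_{L^6}\lesssim\|f\|_{W^{1,6}}^3,\\
\|\langle x\rangle^{-2}E\|_{L^1}&\lesssim\big\|\epsilon\langle x\rangle^{-4}+|f|+|f|^{p-1}\big\|_{L^2}\|f\|_{Y_-}\lesssim\epsilon\|f\|_{Y_-}.
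\end{aligned}$$

By Lemma 4.2 and (2.4), $B:=\mathcal G-\sum z^m\bar z^nG_{mn}$ satisfies $\|B\|_{Y_+}\lesssim\epsilon|z|^{N+1}$. Applying $P_d$ to (2.6) gives

$$iP_d\mathcal Tw=P_d(\ell\sigma_3f+B-\sigma_3E).$$

The map $P_d\mathcal T$ is uniformly bounded below, and $|\ell|\lesssim|w|+\epsilon$ by (2.3). Hence $|w|\lesssim\epsilon|w|+\epsilon q$, and so $|w|\lesssim\epsilon q$. The bounds on $\ell$ and $\dot z$ now follow from (2.3). Finally, take $F_1=B-i\mathcal Tw-\sigma_3E_1$ and $F_2=-\sigma_3E_2$. ∎

*Proof of* (4.1). Set

$$M=M(T)=\|f\|_{X_T}+\|z^{N+1}\|_{L^2(0,T)},\qquad \eta=\epsilon M+M^2+M^3.$$

By Theorem 2.1(a) and (2.4), $M(T)$ is finite and continuous, and $M(0^+)\lesssim\epsilon$. Lemma 4.4 gives $\|F\|_{Z_T}\lesssim\eta$.

Let $\vartheta(t)=\int_0^t\ell$, and define

$$f_\pm=e^{\pm i\vartheta}\Pi_\pm f,\qquad a^\pm_{mn}=e^{\pm i\vartheta}z^m\bar z^n\quad(m+n=N+1).$$

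Then $P_df_\pm=0$, and (4.3) gives

$$i\partial_tf_\pm=Hf_\pm+\sum_{m+n=N+1}a^\pm_{mn}\Pi_\pm G_{mn}+P_cF_\pm, \tag{4.4}$$

where $F_\pm=e^{\pm i\vartheta}\big(\Pi_\pm F+\ell\,\Pi_\pm(\sigma_3\mp1)f\big)$. By Lemma 3.3, $\|F_\pm\|_{Z_T}\lesssim\eta$. Since $f=e^{-i\vartheta}f_++e^{i\vartheta}f_-$, Lemma 3.2(a) yields

$$\|f\|_{X_T}\lesssim\epsilon+\|z^{N+1}\|_{L^2(0,T)}+\eta. \tag{4.5}$$

To estimate $z$, we read the same equation in the opposite direction. By (2.4), both $f_\pm(0)$ and $f_\pm(T)$ are $O(\epsilon)$ in $H^1$. So Duhamel's formula for (4.4), with Lemma 3.2(a) applied to the term $F_\pm$, gives

$$\Big\|\sum_{m+n=N+1}\int_0^Ta^\pm_{mn}(t)e^{-i(T-t)H}\Pi_\pm G_{mn}\,dt\Big\|_{H^1}\lesssim\epsilon+\eta.$$

By Lemma 4.4,

$$|a^\pm_{mn}|\lesssim\epsilon,\qquad |i\dot a^\pm_{mn}-(m-n)\lambda a^\pm_{mn}|\lesssim\epsilon q.$$

The frequencies $(m-n)\lambda$ with $m+n=N+1$ are distinct. Since $\Pi_++\Pi_-=1$, Hypothesis 4.3 implies that $D(\Lambda)\Pi_\pm G_{N+1,0}\ne0$ for at least one sign. For that sign, Proposition 1.2 with $\mu_0=\Lambda$ gives

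$$\|z^{N+1}\|_{L^2(0,T)}\lesssim\epsilon+\eta. \tag{4.6}$$

Together, (4.5) and (4.6) give $M\le C(\epsilon+\epsilon M+M^2+M^3)$ for every $T$. For small $\epsilon$, continuity in $T$ forces $M(T)\lesssim\epsilon$ for all $T$. ∎

*End of the proof of Theorem 4.1.* Since $\dot z$ is bounded and $z^{N+1}\in L^2(0,\infty)$, we have $z(t)\to0$.

By (4.3), $ih_t=-\Delta h+\widetilde F$, where $\widetilde F$ is the first component of $e^{i\theta\sigma_3}(Vf+\sum z^m\bar z^nG_{mn}+F)$. By (4.1), $\widetilde F\in Z_\infty$. Lemma 3.2(c) then shows that $e^{-it\Delta}h(t)$ converges in $H^1$ to some $h_\infty$.

In particular $\|h(t)\|_{L^2}\to\|h_\infty\|_{L^2}$. Also $h(t)\to0$ in $L^{2,-2}$, by the free dispersive estimate and density. Conservation of mass and (2.4) therefore give

$$\|\phi_{\omega(t)}\|_{L^2}^2\to\|u_0\|_{L^2}^2-\|h_\infty\|_{L^2}^2.$$

By (H4), $\omega(t)$ converges. ∎

## §5 Limiting absorption principle

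In this section we prove Lemma 3.1. Away from the thresholds we follow Agmon [Ag], as adapted to matrix operators in [CPV]. At the thresholds a compactness argument suffices.

Since $\overline H=H$ and $\sigma_1H\sigma_1=-H$, it is enough to work in the closed quadrant $Q=\{\operatorname{Re}\zeta\ge0,\ \operatorname{Im}\zeta\ge0\}$. Real points are understood as limits from above.

*Step 1: the free resolvent.* With $r(\zeta)=(-\Delta-\zeta)^{-1}$, we have

$$R_0(\zeta):=(H_0-\zeta)^{-1}=\operatorname{diag}\big(r(\zeta-\omega_0),\,-r(-\zeta-\omega_0)\big).$$

The kernel of $r(\zeta)$ is $\frac i4H_0^{(1)}(\sqrt\zeta\,|x-y|)$, with $\operatorname{Im}\sqrt\zeta\ge0$. For $\operatorname{Im}s\ge0$ and a constant $c_0$, the Hankel function satisfies

$$|H_0^{(1)}(s)|\lesssim|s|^{-1/2},\qquad \Big|\tfrac i4H_0^{(1)}(s)+\tfrac1{2\pi}\log s-c_0\Big|\lesssim|s|^{1/2}.$$

The kernels $\langle x\rangle^{-2}|x-y|^{\pm1/2}\langle y\rangle^{-2}$ are square integrable, and convolutions commute with $\nabla$. It follows that $R_0(\zeta):Y_+\to Y_-$ is compact, is norm continuous on $Q\setminus\{\omega_0\}$, and tends to $0$ as $|\zeta|\to\infty$. It also follows that, as $\zeta\to\omega_0$,

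$$R_0(\zeta)F=c(\zeta)\Big(\int F_1\Big)e_1+R_*F+o(1)\|F\|_{Y_+}\quad\text{in }Y_-. \tag{5.1}$$

Here $F={}^t(F_1,F_2)$, $e_1={}^t(1,0)$ and $|c(\zeta)|\to\infty$. The operator

$$R_*=\operatorname{diag}\big(-\tfrac1{2\pi}\log|x|\,*\,,\ -r(-2\omega_0)\big)$$

is compact from $Y_+$ to $Y_-$.

*Step 2: $1+R_0(\zeta)V$ is invertible on $Y_-$ for $\zeta\in Q\setminus\{0,\lambda,\omega_0\}$.* By the Fredholm alternative we only need injectivity. Let $g=R_0(\zeta)F$ with $F=-Vg$ and $g\in Y_-$. Then $Hg=\zeta g$, and $F\in L^{2,s}$ for every $s$. By (H9) it is enough to show that $g\in L^2$.

This is clear unless $\zeta=\omega_0+k^2$ with $k>0$, and in that case it is clear for the second component. Let $\mathfrak F$ be the unitary Fourier transform in $x$. The matrix $\sigma_3V$ is real and symmetric, so

$$0=\operatorname{Im}\langle\sigma_3g,F\rangle=\operatorname{Im}\langle r(k^2+i0)F_1,F_1\rangle=\frac\pi2\int_{S^1}|\mathfrak FF_1(k\nu)|^2\,d\nu.$$

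Thus the smooth function $\mathfrak FF_1(y)$ vanishes on the circle $|y|=k$. Therefore $\mathfrak Fg_1=\mathfrak FF_1/(|y|^2-k^2)$ belongs to $L^2$.

Consequently $R(\zeta)=(1+R_0(\zeta)V)^{-1}R_0(\zeta)$ is continuous on $Q\setminus\{0,\lambda,\omega_0\}$ with values in $B(Y_+,Y_-)$, and tends to $0$ at infinity. Near $0$ and $\lambda$, the operator $R(\zeta)P_c$ is holomorphic in $B(H^1)$. Only the threshold remains.

*Step 3: $R(\zeta)$ is bounded near $\omega_0$.* Otherwise there are $\zeta_n\to\omega_0$ and $F^n\to0$ in $Y_+$ such that $g^n=R(\zeta_n)F^n$ has norm $1$ in $Y_-$. We have $g^n=R_0(\zeta_n)W^n$, where $W^n=F^n-Vg^n$ is bounded in $Y_+$. By (5.1), the numbers $c(\zeta_n)\int W^n_1$ are bounded.

Pass to a subsequence along which these numbers converge to some $a$, and $W^n$ converges weakly in $Y_+$ to some $W$. Then $\int W_1=0$. Since $R_*$ is compact, $g^n\to g:=ae_1+R_*W$ strongly in $Y_-$. Hence $g\neq0$ and $Hg=\omega_0g$.

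The second component of $g$ lies in $H^2\subset L^\infty$. Because $W_1$ has mean zero,

$$g_1(x)=a-\frac1{2\pi}\int\log\frac{|x-y|}{\langle x\rangle}\,W_1(y)\,dy.$$

The logarithm is $O\big(1+\log\langle y\rangle+\mathbf 1_{|x-y|<1}\big|\log|x-y|\big|\big)$, and $W_1\in L^{2,2}$. So $g_1$ is bounded as well. Interior elliptic estimates give $g\in W^{2,\infty}$, which contradicts (H9). ∎

## §6 Proofs of Lemmas 3.2 and 3.3

*Proof of Lemma 3.2.* The passage from resolvent bounds to smoothing is Kato's [Ka], and the passage from smoothing to Strichartz estimates is that of Rodnianski and Schlag [RS]. That Kato smoothing suffices for stability problems was pointed out in [CT2].

*Step 1: the free flow.* In polar coordinates,

$$e^{it\Delta}g(x)=\frac1{4\pi}\int_0^\infty e^{-it\tau}\int_{S^1}e^{i\sqrt\tau\,x\cdot\nu}\,\mathfrak Fg(\sqrt\tau\,\nu)\,d\nu\,d\tau.$$

Plancherel's theorem in $t$ and the Cauchy–Schwarz inequality on $S^1$ give $\sup_x\|e^{it\Delta}g(x)\|_{L^2_t}\lesssim\|g\|_{L^2}$. Hence $\|e^{it\Delta}g\|_{L^2_tL^{2,-2}}\lesssim\|g\|_{L^2}$. The dual estimate, applied to $F$ and $\nabla F$, gives (c).

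We also use the free Strichartz estimate $\|e^{it\Delta}g\|_{L^3_tL^6}\lesssim\|g\|_{L^2}$ [Ca, §2.3]. With Minkowski's inequality, we get for solutions of $ig_t=H_0g+F$

$$\|g\|_{X_T}\lesssim\|g(0)\|_{H^1}+\|F\|_{L^1_tH^1}. \tag{6.1}$$

The Christ–Kiselev lemma [CK] states that if an integral operator in time is bounded from $L^a_t$ to $L^b_t$ (with values in Banach spaces) and $a<b$, then so is its restriction to $s<t$. We apply it with $a=2$ and $b=3$, using (c) and the Strichartz estimate. This gives

$$\|g\|_{L^\infty_tH^1\cap L^3_tW^{1,6}}\lesssim\|g(0)\|_{H^1}+\|F\|_{Z_T}. \tag{6.2}$$

*Step 2: the retarded and advanced integrals.* Let $F\in L^2([0,T],Y_+)$, and put

$$\psi_{\rm ret}(t)=\int_{s<t}e^{-i(t-s)H}P_cF(s)\,ds.$$

This function vanishes for $t<0$ and grows at most exponentially in $H^1$. For large $\operatorname{Im}\zeta$, its Fourier–Laplace transform is $-iR(\zeta)P_c\hat F(\zeta)$. By Lemma 3.1, the latter belongs to the $Y_-$-valued Hardy space $H^2$ of the upper half plane, with norm $\lesssim\|F\|_{L^2_tY_+}$. The Paley–Wiener theorem and uniqueness of the Laplace transform give

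$$\|\psi_{\rm ret}\|_{L^2(\mathbb R,Y_-)}\lesssim\|F\|_{L^2_tY_+},\qquad \hat\psi_{\rm ret}(\tau)=-iR(\tau+i0)P_c\hat F(\tau). \tag{6.3}$$

In the same way, the integral over $s>t$ lies in $L^2(\mathbb R,Y_-)$ and has transform $iR(\tau-i0)P_c\hat F(\tau)$. Adding the two gives the formula in (b).

*Step 3: proof of* (a). Write $F=F_1+F_2$ with $F_1\in L^2_tY_+$ and $F_2\in L^1_tH^1$. Let $ig_t=H_0g+F_2$ with $g(0)=f(0)$. Then $f-P_cg$ vanishes at $t=0$ and solves

$$i\partial_t(f-P_cg)=H(f-P_cg)+P_c(F_1+Vg).$$

Since $V:Y_-\to Y_+$ is bounded, (6.1) and (6.3) give the required bound for $\|f\|_{L^2_tY_-}$. The other two norms follow from (6.2), applied to $if_t=H_0f+(Vf+P_cF)$.

Finally, $\psi(t)=e^{-i(t-T)H}\psi(T)$. So the inequality in (b) is the case $F=0$ of (a), used in both time directions. This is allowed because $\overline H=H$. ∎

*Proof of Lemma 3.3.* The line $\zeta=\lambda/2+iy$, $y\in\mathbb R$, does not meet the spectrum of $H$ or of $H_0$. On it,

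$$R(\zeta)-R_0(\zeta)=-R_0(\zeta)\big(V-VR(\zeta)V\big)R_0(\zeta).$$

The symbol of $R_0(\zeta)$ and its first two derivatives are $O(\langle y\rangle^{-1})$. So $R_0(\zeta)$ has norm $O(\langle y\rangle^{-1})$ on $L^{2,2}$, by duality on $L^{2,-2}$, and hence on $Y_+$ and on $Y_-$. By §5, the middle factor is uniformly bounded from $Y_-$ to $Y_+$. Therefore the integral

$$K=\frac1\pi\int_{\mathbb R}\big(R(\zeta)-R_0(\zeta)\big)\,dy$$

converges absolutely in $B(Y_-,Y_+)$.

For real $\mu\ne0$ we have $\frac1\pi\int_{-L}^L(\mu-iy)^{-1}dy=\frac2\pi\arctan(L/\mu)$. It follows that $\frac1\pi\int_{-L}^LR_0(\zeta)\,dy\to\sigma_3$ strongly on $H^1$ as $L\to\infty$. Thus $\sigma_3+K$ is the strong limit of $\frac1\pi\int_{-L}^LR(\zeta)\,dy$, and so it commutes with $P_c$ and $e^{-itH}$.

Set $\Pi_\pm=\frac12\big(1\pm(\sigma_3+K)\big)$. Since $(1\pm\sigma_3)(\sigma_3\mp1)=0$, we get $\Pi_\pm(\sigma_3\mp1)=\pm\frac12K(\sigma_3\mp1)$, which maps $Y_-$ to $Y_+$. ∎

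## §7 Proof of Proposition 1.2

Put $b_j=i\dot a_j-\mu_ja_j$ on $[0,T]$, and let $\mathcal B=\sum_j(\|a_j\|_{L^\infty}+\|b_j\|_{L^2})$. Integration by parts gives

$$|\tau-\mu_j|\,|\hat a_j(\tau)|\le|\hat b_j(\tau)|+2\|a_j\|_{L^\infty}.$$

Hence, for every fixed $\delta>0$,

$$\|\hat a_j\|_{L^2(|\tau-\mu_j|\ge\delta)}\le C_\delta\,\mathcal B. \tag{7.1}$$

By the continuity in Lemma 3.1, we can choose $\delta,c>0$ so that the interval $I=[\mu_0-\delta,\mu_0+\delta]$ has the following properties:

- $I\subset(\omega_0,\infty)$;
- $\operatorname{dist}(\mu_j,I)\ge\delta$ for $j\neq0$;
- $\|D(\tau)P_cG_0\|_{Y_-}\ge c$ for all $\tau\in I$.

Apply Lemma 3.2(b) to $F=\sum_ja_jG_j$. Then $\hat\psi=-i\sum_j\hat a_j\,D(\tau)P_cG_j$, and $D(\tau)$ is bounded on $I$. By Plancherel's theorem and (7.1),

$$c\,\|\hat a_0\|_{L^2(I)}\le\|\hat\psi\|_{L^2(\mathbb R,Y_-)}+C\sum_{j\ne0}\|\hat a_j\|_{L^2(I)}\lesssim\|\psi(T)\|_{H^1}+\mathcal B.$$

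Outside $I$, the function $\hat a_0$ is controlled by (7.1). Therefore $\|a_0\|_{L^2(0,T)}\lesssim\|\psi(T)\|_{H^1}+\mathcal B$, which is the assertion. ∎
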